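\documentclass[a4paper,10pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{raylemma}[theorem]{The ray lemma}
\newtheorem{traplemma}[theorem]{The trapping lemma}
\newtheorem{baselemma}[theorem]{The base-change lemma}
\newtheorem{shortlemma}[theorem]{The shortening lemma}
\newtheorem{looplemma}[theorem]{The loop lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypotheses}[theorem]{Hypotheses}
\numberwithin{equation}{theorem}

\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Retracts of vertex sets of trees\\ with arbitrary stabilizers}
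\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a group, $T$ a $G$-tree, and $U$ a $G$-retract of the vertex set of~$T$. With no hypothesis on stabilizers, we prove that $U$ becomes the vertex set of a $G$-tree once certain ends of $T$, of two specific types, are adjoined. No ends are needed if each edge stabilizer is virtually cyclic or conjugate incomparable. This extends a theorem of Dicks and Dunwoody, and it fails for stabilizers isomorphic to $\Z^2$.

If $G$ is finitely generated, then $U$ is always the vertex set of an $H$-tree for some normal subgroup $H$ with $G/H$ finite cyclic. We also characterize the groups $G$ for which every $G$-retract of the vertex set of a $G$-tree is again such a vertex set.
\end{abstract}

\section{Outline}

We fix a group $G$ and use the notation of~\cite{DD89}. Thus graphs are oriented, $\vee$ denotes disjoint union, and a $G$-set is \emph{$G$-finite} if it has finitely many orbits. For subgroups, $<$ denotes proper inclusion. Finite groups count as virtually cyclic.

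\begin{definitions}
A $G$-subset $U$ of a $G$-set $V$ is a \emph{$G$-retract} of $V$ if the stabilizer of each element of $V$ fixes some element of $U$.

A subgroup of $G$ is \emph{conjugate incomparable} if none of its $G$-conjugates contains it properly.

A subgroup $A$ of a group $P$ is a \emph{base} of $P$, with \emph{stable letter} $t$, if $P$ is an ascending HNN extension of $A$ by $t$. This means that $t$ has infinite order, that $A\le tAt^{-1}$, and that $P=N\rtimes\gen{t}$ for $N=\bigcup_{n\ge0}t^nAt^{-n}$. \hfill\qed
\end{definitions}

Our starting point is the following theorem of Dicks and Dunwoody.

\begin{theorem}[{\cite[Theorem~4.6]{DD07}}]\label{thm:DD}
Let $U$ be a $G$-retract of the vertex set of a $G$-tree $T$. If all the vertices outside $U$ have conjugate-incomparable stabilizers, then some $G$-tree $T'$ has $VT'=U$, $ET'\subseteq ET$ and $ET-ET'\simeq VT-U$. \hfill\qed
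\end{theorem}

The case of finite edge stabilizers is their retraction lemma. They show in~\cite[Section~7]{DD07} that some hypothesis is needed. The closest related result that we know is Forester's theorem~\cite[Theorem~3.3]{F06} that a $G$-finite $G$-tree with infinite cyclic vertex and edge stabilizers can be deformed into a \emph{fully reduced} one, that is, one whose vertex set has no proper $G$-retract. Forester also has an example showing that fully reduced trees need not exist in general; see~\cite[Section~4]{GL07}.

In Section~\ref{sec:main}, we prove a version of Theorem~\ref{thm:DD} that holds for all $G$, $T$ and~$U$. In it, $VT'=U\vee\Xi$, where $\Xi$ is a set of ends of $T$ whose stabilizers are strictly ascending HNN extensions, or strictly ascending unions, of a particular kind (Theorem~\ref{thm:main}). The set $\Xi$ is empty when each vertex outside $U$ has a stabilizer which is conjugate incomparable \emph{or virtually cyclic}. Hence the retraction lemma holds with `virtually cyclic' in place of `finite', with no finiteness condition on $G$ or on $G\backslash T$. Sections~\ref{sec:operations}--\ref{sec:vc} contain the preparations.

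In Section~\ref{sec:fg}, we show that, for finitely generated $G$, the obstruction always disappears in a finite cyclic cover (Theorem~\ref{thm:virtual}).

In Section~\ref{sec:groups}, we give a necessary and sufficient condition, on an arbitrary group~$G$, for all retracts of vertex sets of $G$-trees to be vertex sets of $G$-trees (Theorem~\ref{thm:groups}).

In Section~\ref{sec:examples}, examples show that `virtually cyclic' cannot be relaxed to admit $\Z^2$, and that the cyclic-cover theorem needs finite generation and admits no uniform bound on the degree. We do not give a criterion for an individual pair $(T,U)$. Our last example shows that any such criterion must, already for a free group of rank three, recognize the balanced words on two letters.

\section{Operations on forests}\label{sec:operations}

\begin{definitions}
Let $Y$ be a $G$-forest. We reorient orbits of edges whenever convenient. Each edge has two \emph{half-edges}, one attached at each of its vertices. Two vertices are \emph{joined} in $Y$ if they lie in the same component. For $X\subseteq VY$, we write $Y[X]$ for the subforest consisting of $X$ and all the edges with both vertices in $X$.

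A \emph{fixed path from} a vertex $v$ is a reduced path which starts at $v$ and is fixed by~$G_v$. We say that $Y$ \emph{retracts to} a $G$-subset $U$ of $VY$ if there is a fixed path from each vertex to $U$. Equivalently, there is a $G$-map $\rho\colon VY\to U$ which is the identity on $U$ and is such that each $v$ is joined to $\rho v$. By a \emph{retraction} we shall always mean such a map.

An edge $e$ is \emph{full at} one of its vertices $v$ if $G_e=G_v$. It is a \emph{loop} if its two vertices lie in one orbit. An edge $f$ from $w$ to $tw$ which is full at $w$ is an \emph{ascending loop at}~$w$. Its \emph{far} half-edge is the one at $tw$, its \emph{multiplier} is the index $[G_{tw}:G_w]$, and it is \emph{strict} if this index is not $1$. Here $G_w$ is a base, with stable letter $t$, of the stabilizer of the component of $Gw\vee Gf$ containing $w$. Conversely, a base $A$ of a group $P$ gives a $P$-tree with vertex set $P/A$ whose edges form one orbit of ascending loops. \hfill\qed
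\end{definitions}

We use the sliding and compressing operations of~\cite[Section~3]{F02} and~\cite[Section~2]{DD07} in the following form.

\begin{definitions}
If $R$ is a subforest of a graph $Y$, let $Y/R$ be the graph obtained by collapsing each component of $R$ to a vertex. Then $Y$ is a forest if and only if $Y/R$ is, and their components correspond.

Let $R$ be a $G$-subforest of a $G$-forest $Y$. Suppose that we equivariantly reattach some half-edges of edges outside $R$, each moving within one component of $R$. This does not change $Y/R$, so the result is a $G$-forest whose components are, as sets, those of $Y$. We call this \emph{sliding}. In particular, a half-edge of $e$ can be slid along any path that is fixed by $G_e$ and has no edge in $Ge$.

If $e$ is full at $w$ and is not a loop, then collapsing the edges in $Ge$ gives a $G$-forest with vertex set $VY-Gw$ and edge set $EY-Ge$. We call this \emph{compressing}~$e$. Notice that $Ge\simeq Gw$. \hfill\qed
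\end{definitions}

\begin{lemma}\label{lem:nofix}
Let $w_0,w_1,\ldots$ be a ray in a $G$-tree. If $G_{w_0}\le G_{w_1}\le\cdots$, and this chain is not eventually constant, then its union fixes no vertex.
\end{lemma}

\begin{proof}
Suppose that the union fixes $v$, and let $w_k$ be the vertex of the ray nearest to~$v$. For each $n\ge k$, the group $G_{w_n}$ fixes the geodesic $[v,w_n]$, and hence fixes $w_k$. This is a contradiction.
\end{proof}

\section{Homogeneous forests}

\begin{definitions}
A $G$-forest $Z$ is \emph{homogeneous} if, for all $x,y\in VZ\vee EZ$, the group $G_x$ fixes some element of $Gy$ in the component of $x$. Such a forest retracts to each of its vertex orbits. It is \emph{proper} if $G_x<G_y$ for some $x$ and $y$ in one component. \hfill\qed
\end{definitions}

\begin{raylemma}\label{lem:ray}
Let $w$ be a vertex of a proper homogeneous $G$-forest $Z$. Then there is a ray $w=w_0,w_1,\ldots$ in $Z$ such that $G_{w_0}\le G_{w_1}\le\cdots$, this chain is not eventually constant, and the union $R$ of the translates of the ray has $ER\simeq VR$.

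Moreover, let $N=\bigcup G_{w_n}$, and let $P$ be the stabilizer of the component of $R$ containing $w$. Then $N$ is normal in $P$, and one of the following holds.
\begin{enumerate}[\normalfont(a)]
\item The orbits $Gw_n$ are distinct, and $P=N$.
\item There are $i\ge0$, $k\ge1$ and $t\in P$ such that $tw_i=w_{i+k}$, the edges of $[w_i,w_{i+k}]$ lie in distinct orbits, $G_{w_i}<G_{tw_i}$, and $G_{w_i}$ is a base of $P$ with stable letter $t$.
\end{enumerate}
\end{raylemma}

\begin{proof}
Since $Z$ is proper and homogeneous, there is a fixed path from each vertex $v$ to a vertex with strictly larger stabilizer. Let $d(v)$ be the least length of such a path. Choose shortest paths equivariantly, and let $\sigma v$ be the second vertex of the path chosen for $v$. Then $\sigma$ is a $G$-map. Either $G_v<G_{\sigma v}$, or else $G_v=G_{\sigma v}$ and $d(\sigma v)<d(v)$. Hence the vertices $w_n=\sigma^nw$ form a ray whose stabilizers are as stated, and $v\mapsto[v,\sigma v]$ is an isomorphism $VR\to ER$.

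Two vertices $v,v'$ are joined in $R$ if and only if $\sigma^iv=\sigma^jv'$ for some $i,j$. Thus $g\in P$ if and only if $gw_i=w_j$ for some $i,j$, and then $gw_n=w_{n+j-i}$ for all $n\ge i$. The map $P\to\Z$, $g\mapsto j-i$, is a homomorphism with kernel $N$. If it is zero, then (a) holds. Otherwise, let $t$ map to the positive generator $k$ of its image, and choose $i$ with $tw_i=w_{i+k}$. Then $N=\bigcup t^nG_{w_i}t^{-n}$, and $Gw_i,\ldots,Gw_{i+k-1}$ are distinct, so (b) holds.
\end{proof}

\begin{traplemma}\label{lem:trap}
Let $F$ be a $G$-subforest of a $G$-forest $Y$ which retracts to $VF$. Let $w\in VF$, and let $Z_0$ be the union of the fixed paths from $w$ that have no edge in $F$. If $Z_0$ does not meet $VF-Gw$, then $Z=GZ_0$ is homogeneous and $Z\cap F=Gw$.
\end{traplemma}

\begin{proof}
Let $x,y\in Z_0$. Let $v=x$ if $x$ is a vertex, and let $v$ be a vertex of $x$ otherwise. Follow a fixed path from $v$ until it first meets $VF$. This path has no edge in $F$, and it is fixed by $G_w\le G_v$. Hence it lies in $Z_0$, and so it ends at some $gw$. Then $G_x\le G_{gw}\le G_{gy}$, and $x$ and $gy$ lie in the connected graph $Z_0\cup gZ_0$.
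\end{proof}

We shall remove one orbit of vertices at a time from a prescribed set $X$. In order to pass to a limit later, we must keep the connections already present in $Y[X]$.

\begin{hypotheses}\label{hyp:X}
Let $Y$ be a $G$-forest, $X$ a $G$-subset of $VY$, and $w\in X$. Put $X^-=X-Gw$, and suppose that $Y$ retracts to $X^-$. \hfill\qed
\end{hypotheses}

\begin{definition}
Under Hypotheses~\ref{hyp:X}, an \emph{elimination} of $w$ is a $G$-forest $Y'$ with $VY'=(VY-D)\vee\Xi$, where $D$ is a $G$-subset of $VY$ with $D\cap X=Gw$, and $\Xi$ is a new $G$-set, such that the following hold for $X'=X^-\vee\Xi$.
\begin{enumerate}[(E1)]
\item $EY'$ is a $G$-subset of $EY$, and $EY-EY'\simeq D$.
\item Each component of $Y'$ meets $VY-D$. Two elements of $VY-D$ are joined in $Y'$ if and only if they are joined in $Y$.
\item $Y[X^-]$ is a subgraph of $Y'$. Each edge of $Y[X]$ that belongs to $EY'$ lies in $Y'[X']$. Elements of $X^-$ that are joined in $Y[X]$ are joined in $Y'[X']$.
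\end{enumerate}
The elimination is \emph{clean} if $D=Gw$ and $\Xi=\emptyset$. \hfill\qed
\end{definition}

\begin{lemma}\label{lem:elim}
Assume Hypotheses~$\ref{hyp:X}$. There is a clean elimination of $w$ if
\begin{enumerate}[\normalfont(i)]
\item some edge is full at $w$ and has its other vertex in $X^-$, or
\item some fixed path from $w$ to $X^-$ has no edge in $Y[X]$.
\end{enumerate}
If both conditions fail, then $Y$ has a proper homogeneous $G$-subforest $Z$ with $VZ\cap X=Gw$. For $R\subseteq Z$ as in Lemma~$\ref{lem:ray}$, the forest $Y/R$ is then an elimination of $w$, with $D=VR$ and $\Xi\simeq G/P$.
\end{lemma}

\begin{proof}
In case (i), compress the edge. In case (ii), slide all the half-edges of $Y[X]$ attached at $Gw$ along the translates of the path. The first edge of the path is full at $w$ and leads out of $X$; compress it. In both cases we have a clean elimination.

Suppose that (i) and (ii) fail. Lemma~\ref{lem:trap}, with $F=Y[X]$, gives a homogeneous forest $GZ_0$. If it is proper, take it as $Z$. If not, then every vertex of $Z_0$ has stabilizer~$G_w$. Let $p$ be a shortest fixed path from $w$ to $X^-$. No later vertex $gw$ of $p$ has $G_{gw}=G_w$, since otherwise a translate of the tail of $p$ would be a shorter such path. As (ii) fails, $p$ has an edge in $Y[X]$. The first such edge $f$ starts in $Z_0\cap Gw$, and hence starts at $w$. As (i) fails, $f$ is an ascending loop, and it must be strict. Take $Z=Gw\vee Gf$.

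The last assertion holds because $ER\simeq VR$ and $VR\cap X=Gw$.
\end{proof}

\section{Virtually cyclic stabilizers}\label{sec:vc}

Here we show that a vertex with virtually cyclic stabilizer always has a clean elimination. Admissible paths, and the idea of accumulating primes in the multiplier of one ascending loop, come from Forester's proof of~\cite[Theorem~3.3]{F06}; our base change is a variant of the induction moves used there. The main additional difficulty is condition~(E3), for which we need Lemma~\ref{lem:loop}.

\begin{hypotheses}
In this section, $A$ is an infinite virtually cyclic subgroup of $G$, and $Y$ is a $G$-forest. A vertex or edge $x$ is \emph{level} if each of $G_x$ and $A$ is conjugate into the other. If a half-edge of a level edge $e$ is attached at a level vertex $v$, its \emph{label} is the finite index $[G_v:G_e]$. An \emph{$m$-unit} is a positive unit of the ring $\Z[1/m]$. \hfill\qed
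\end{hypotheses}

\begin{baselemma}\label{lem:base}
Let $f$ be an ascending loop, with multiplier $m$, at a level vertex $w$. Let $e\notin Gf$ be a level edge with a half-edge at $w$ whose label is an $m$-unit. Then $Gw\vee Gf$ can be replaced with $Gw'\vee Gf'$, where $f'$ is an ascending loop at $w'$ with multiplier $m$, so that $G_{w'}=G_e$ and the given half-edge is attached at~$w'$. The graph $G\backslash Y$ and the forest obtained by collapsing this orbit of loops are unchanged, and each label is multiplied by an $m$-unit.
\end{baselemma}

\begin{proof}
An infinite virtually cyclic group $B$ has a largest finite normal subgroup $\Phi(B)$, and $B/\Phi(B)$ is infinite cyclic or infinite dihedral. If $B\le B'$ are two such groups, then $\Phi(B)=B\cap\Phi(B')$. If also $B'$ embeds in $B$, it follows that $\Phi(B)=\Phi(B')$ and that the two quotients are of the same type.

Let $f$ go from $w$ to $tw$, let $P=\gen{G_w,t}=N\rtimes\gen{t}$, let $C=G_e$, and let $d=[G_w:C]$. By the above, $\Phi(G_w)$ is normal in $P$ and lies in $C$. We calculate modulo this subgroup. Put $L=\Z[1/m]$. Then $N$ is $L$ or $L\rtimes\{\pm1\}$, with $G_w\cap L=\Z$ and $C\cap L=d\Z$, and $t$ acts on $L$ as multiplication by $\pm1/m$.

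We claim that $C\le sCs^{-1}$ for some $s\in Nt$. In the cyclic case, take $s=t$. In the dihedral case, the involutions of $N$ are the maps $x\mapsto c-x$, $c\in L$. Those in $C$ have $c$ in a coset $c_0+d\Z$, and those in $tCt^{-1}$ have $c$ in a coset $c_1+(d/m)\Z$. Conjugation by $b\in L$ adds $2b$ to $c$. Since $L=2L+\Z$ and $d/m$ is a unit, we have $L=2L+(d/m)\Z$. Choose $b$ with $c_0\in c_1+2b+(d/m)\Z$, and take $s=bt$. This proves the claim.

Since $d$ is a unit, $\bigcup s^nCs^{-n}=N$. Hence $C$ is a base of $P$, and $[sCs^{-1}:C]=m$. Replace the component of $Gw\vee Gf$ containing $w$ with the corresponding $P$-tree on $P/C$, and extend equivariantly. Each half-edge attached to the old component has as stabilizer a finitely generated subgroup of $N$, and this fixes a vertex of the new component. Thus we can reattach these half-edges equivariantly, attaching the given one at $w'=C$. Labels can be calculated by intersecting with $L$. The old and new vertex groups meet $L$ in groups $m^i\Z$ and $dm^j\Z$, so labels change by $m$-units.
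\end{proof}

After a base change we continue to write $w$ and $f$ for $w'$ and $f'$. Notice that the old and new groups $G_w$ are conjugate into each other by elements that preserve the component.

\begin{definitions}
A \emph{route} from a level vertex $w$ is a path $\gamma=(c_1,\ldots,c_k)$ in $G\backslash Y$, not necessarily reduced, which starts at $Gw$ and whose edges and vertices, except perhaps the last vertex, are level. Let $a_i$ and $b_i$ be the labels at the start and finish of $c_i$. We say that $\gamma$ is \emph{$m$-admissible} if
\begin{equation}\label{eq:adm}
\frac{b_1\cdots b_{i-1}}{a_1\cdots a_i}\in\Z[1/m]\qquad\text{for }1\le i\le k.
\end{equation}
In that case $a_1$ is an $m$-unit. If $\gamma$ is closed, we put $\Delta(\gamma)=\prod b_i/a_i$.

A route which is the image of a fixed path $(e_1,\ldots,e_k)$ from $w$ is $1$-admissible, since the number in~\eqref{eq:adm} is then $[G_{e_i}:G_w]$. If the path ends at $gw$, then $\Delta(\gamma)=[G_{gw}:G_w]$.

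If we delete from $\gamma$ an ascending loop with multiplier $m$, or make a base change at such a loop, then $m$-admissibility is preserved and $\Delta(\gamma)$ changes by an $m$-unit.

Let $Z$ be a homogeneous $G$-forest whose elements are level. A \emph{prime of $Z$} is a prime that divides $[G_y:G_x]$ for some $x,y$ in one component with $G_x\le G_y$. Using homogeneity and multiplying indices, we see the following.
\begin{equation}\label{eq:primes}
\parbox{0.8\textwidth}{If $v\in VZ$ and $n$ is a product of primes of $Z$, then some fixed path in $Z$ goes from $v$ to a vertex $gv$ such that $n$ divides $[G_{gv}:G_v]$.}
\end{equation}
Slides and base changes within $Z$ preserve homogeneity and the set of primes. \hfill\qed
\end{definitions}

\begin{shortlemma}\label{lem:short}
Let $\gamma$ be an $m$-admissible route from $w$, and let $Z$ be a homogeneous $G$-subforest of $Y$ which contains the edges over the first edge of $\gamma$. Choose a retraction $\rho\colon VZ\to Gw$. For each $v\in VZ$, slide from $v$ to $\rho v$ all the half-edges at $v$ of edges outside $Z$.

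Then deleting the edges of $G\backslash Z$ from $\gamma$ leaves a shorter route $\gamma'$ in the new forest. For some product $n$ of primes of $Z$, the route $\gamma'$ is $mn$-admissible and, if $\gamma$ is closed, $\Delta(\gamma')/\Delta(\gamma)$ is an $n$-unit.
\end{shortlemma}

\begin{proof}
The edges outside $Z$ now meet $Z$ only in $Gw$, so $\gamma'$ is a path. The labels of the deleted edges are products of primes of $Z$. So are the factors $[G_{\rho v}:G_v]$ by which the remaining labels of $\gamma$ are multiplied. Let $n$ be the product of these finitely many numbers.
\end{proof}

\begin{looplemma}\label{lem:loop}
Let $Z$ be a homogeneous $G$-forest whose elements are level, and let $n>1$ be a product of primes of $Z$. Let $e$ be an edge of $Z$ which is full at $w$ and is not a loop. Then the incidence maps of $Z$ can be changed so that $Z$ remains a $G$-forest, the same pairs of vertices are joined, and $e$ becomes an ascending loop at $w$ whose multiplier is divisible by each prime factor of $n$.
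\end{looplemma}

\begin{proof}
Slide all the other half-edges at $Gw$ along $Ge$. The vertices in $Gw$ now have valence one, and they will keep this property until the last step.

\emph{Step 1: we create an ascending loop.} By~\eqref{eq:primes}, some closed route has $\Delta\ne1$. Hence $G\backslash Z$ contains an embedded cycle. Suppose that the cycle has length at least two, and let $x$ lie over one of its vertices. Take a shortest fixed path from $x$ to a vertex lying over a different vertex of the cycle. Only its last edge can lie over the cycle. Thus one of the two edges of the cycle at $Gx$ is not used, and we can slide it along the path. This produces a shorter cycle. Repeating, we obtain a loop $c$.

By homogeneity, there is a fixed path from a vertex of $c$ whose last edge lies in~$Gc$. Take a shortest one, and orient $Gc$ so that the last edge is crossed positively. Let $q$ be this path with the last edge removed. Slide the terminal half-edge of $c$ along the translate of $q$ that starts at $\tau c$. We now have $\tau c=t\,\iota c$ and $G_c\le G_{tc}$, for some $t\in G$.

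We next expand, as in the $\mathcal A$-move of~\cite{CF09}. Adjoin a vertex orbit $Gy$ and an edge orbit $Gf$, with $G_y=G_f=G_c$. Let $f$ go from $y$ to $ty$, and let $c$ now go from $y$ to its former initial vertex. Compressing $c$ recovers the previous forest, with $f$ in place of $c$. So we still have a homogeneous forest with the same primes, and $f$ is an ascending loop at $y$.

Finally, slide the half-edge of $e$ that is not at $w$ along a fixed path to $Gy$. Such a path avoids $Ge$, because $w$ has valence one.

\emph{Step 2: we enlarge the multiplier.} Let $m$ be the multiplier of $f$, and let $\gamma$ be an $m$-admissible closed route from $y$. We claim that slides, and base changes at $f$, can turn $m$ into a multiple $m'$ such that $\Delta(\gamma)$ is an $m'$-unit, while $e$ still goes from $w$ to $Gy$ and its label at $Gy$ changes by an $m'$-unit.

We use induction on the length of $\gamma$. We may delete all occurrences of $f$, and assume that what remains is nonempty. After a base change, the first edge of $\gamma$ is the image of an edge $e_1$ that is full at $y$. Lemma~\ref{lem:trap}, applied to $Z$ with $F=Gy\vee Gf$, gives a homogeneous subforest $Z_1$ which contains $e_1$ and does not contain $f$. Apply Lemma~\ref{lem:short} to $Z_1$, obtaining a shorter route $\gamma'$ and a product $n_1$ of primes of $Z_1$. This does not move $e$, since $w\in Z_1$ only if $e\in Z_1$. By~\eqref{eq:primes}, we can slide the far half-edge of $f$ within $Z_1$ so that $f$ is an ascending loop whose multiplier is a multiple of $mn_1$. The induction hypothesis now applies to $\gamma'$, and the claim follows.

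\emph{Step 3: we move the loop to $w$.} By~\eqref{eq:primes}, there is a $1$-admissible closed route $\gamma$ from $y$ such that $\Delta(\gamma)$ is an integer divisible by $n$ and by the label of $e$ at $Gy$. After Step~2, both $n$ and the label of $e$ are $m'$-units. By a base change, we may assume that $e$ goes from $w$ to $y$ and that $G_w=G_e=G_y=G_f$. Compress $e$, removing $Gy$, and rename $f$ as $e$. This restores the original vertex and edge sets, and $e$ is an ascending loop at $w$ with multiplier $m'$.
\end{proof}

\begin{lemma}\label{lem:vc}
If Hypotheses~$\ref{hyp:X}$ hold and $G_w$ is virtually cyclic, then $w$ has a clean elimination.
\end{lemma}

\begin{proof}
No stabilizer in a proper homogeneous forest is finite. By Lemma~\ref{lem:elim}, we may therefore assume that $A=G_w$ is infinite.

We first alter $Y$ until condition (i) or (ii) of Lemma~\ref{lem:elim} holds. At some point an ascending loop $f$ at $w$ may become \emph{marked}. We let $m$ denote its multiplier, and put $m=1$ while no loop is marked. Each alteration will leave $Y[X^-]$ intact, keep the edges of $Y[X]$ in $Y[X]$, and keep joined in $Y[X]$ those elements of $X^-$ that were so joined. It will preserve the partition of $VY-Gw$ by components, and also Hypotheses~\ref{hyp:X}. The vertex and edge sets will change only through base changes at~$f$.

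Take a fixed path from $w$ to $X^-$. Let $v$ be its first vertex that lies in $X^-$ or is not level, and let $c$ be the edge preceding $v$. The edges up to and including $c$ are level. If $v\notin X^-$, then $v\notin X$ and $G_v$ is not conjugate into $A$. In that case a fixed path from $v$ to $X^-$ has no level edge, and we slide $c$ along it. In either case, we obtain a $1$-admissible route from $w$ whose last vertex, and no other, lies in $G\backslash X^-$.

Suppose now that $\gamma$ is any $m$-admissible route of this form. Delete all occurrences of $f$ from it. After a base change, which is unnecessary if $m=1$, its first edge is the image of an edge $e$ that is full at $w$. If (i) or (ii) holds, we stop. Otherwise there are two cases.

\emph{Case 1: $e$ is a loop.} Then $e$ is an ascending loop, with multiplier $b_1$. If no loop is marked, mark $e$. Otherwise, slide the far half-edge of $f$ along the appropriate translate of $e$; this takes place within $Y[X]$. The marked loop now has multiplier $mb_1$, and deleting the first edge of $\gamma$ leaves an $mb_1$-admissible route.

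\emph{Case 2: $e$ is not a loop.} Since (i) fails, $e\notin Y[X]$. Since (ii) fails, Lemma~\ref{lem:trap} gives a homogeneous subforest $Z$ containing $e$, with $Z\cap Y[X]=Gw$. Lemma~\ref{lem:short} gives a shorter route $\gamma'$ which is $mn$-admissible, for some product $n$ of primes of~$Z$. If $n>1$, change the incidence maps of $Z$ as in Lemma~\ref{lem:loop}; this affects neither $Y/Z$ nor $\gamma'$. Neither of these two steps moves an edge of $Y[X]$. When $n>1$, the edge $e$ has become an ascending loop at $w$, and we mark it or slide $f$ along it, as in Case~1.

In both cases we have a shorter route of the same form, admissible for the new multiplier. The last edge of the route is never deleted. Hence we eventually stop, with (i) or (ii) holding.

Now carry out the elimination in the proof of Lemma~\ref{lem:elim}. It compresses an edge $e'$ which is full at the current $w$ and is not a loop. If no loop was marked, we are done. Otherwise, the current $Gf$ lies in $Y'[X^-]$ and is isomorphic to $Ge'$, and we rename it $Ge'$. The net effect is to remove the original orbit $Gw$ and the edge orbit that was first marked. These are isomorphic, so (E1)--(E3) hold.
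\end{proof}

\section{The main result}\label{sec:main}

The following lemma reduces us to countably many orbits. It plays the part of the filtrations in~\cite[Section~3]{DD07}.

\begin{lemma}\label{lem:pieces}
Let $U$ be a $G$-retract of the vertex set of a $G$-tree $T$. After a change of incidence maps, $T$ is a $G$-tree which is the union of $G$-subforests $Y_\alpha$ with the following properties: each $Y_\alpha$ contains $U$ and retracts to $U$; each $Y_\alpha-U$ has countably many orbits; and $Y_\alpha\cap Y_\beta=U$ for $\alpha\ne\beta$.

Moreover, the union along $U$ remains a tree if each $Y_\alpha$ is replaced with a forest containing $U$ in which every component meets $U$ and the same pairs of elements of $U$ are joined.
\end{lemma}

\begin{proof}
We may assume that $T\ne U$. Choose a retraction $\rho\colon VT\to U$. Call a $G$-subforest $F\supseteq U$ \emph{closed} if $[v,\rho v]\subseteq F$ for all $v\in VF$. Any edge can be included in a closed subforest by adding countably many orbits to a given closed subforest. Hence $T$ is the union of a continuous well-ordered chain of closed subforests $F_\alpha$, with $F_0=U$, such that each $F_{\alpha+1}-F_\alpha$ has countably many orbits.

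Whenever a half-edge of an edge in $F_{\alpha+1}-F_\alpha$ is attached at a vertex $v$ of $F_\alpha$, reattach it at $\rho v$. This does not change $F_{\alpha+1}/F_\alpha$. By transfinite induction, each $F_\alpha$ remains a forest with the same components as sets, so $T$ remains a tree. Now $Y_\alpha=U\cup(F_{\alpha+1}-F_\alpha)$ is a subforest. For $v\in VY_\alpha$, the part of the old geodesic $[v,\rho v]$ up to its first vertex in $F_\alpha$ has become a fixed path in $Y_\alpha$ from $v$ to $U$.

For the last assertion, consider the bipartite graph in which each $u\in U$ is adjacent, for each $\alpha$, to the component of $Y_\alpha$ containing it. This graph is homotopy equivalent to the union, both before and after the replacement.
\end{proof}

\begin{theorem}\label{thm:main}
Let $T$ be any $G$-tree, let $U$ be a $G$-retract of $VT$, and let $W=VT-U$. Then there are a $G$-set $\Xi$ of ends of $T$ and a $G$-tree $T'$ such that
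$$VT'=U\vee\Xi,\qquad ET'\subseteq ET,\qquad ET-ET'\simeq W,$$
and such that, for each $\xi\in\Xi$, there are $w_0,w_1,\ldots$ in $W$ with the following properties.
\begin{enumerate}[\normalfont(i)]
\item $G_{w_0}<G_{w_1}<\cdots$, and each $G_{w_n}$ is conjugate into $G_{w_0}$.
\item $G_{w_0}$ is not virtually cyclic.
\item Either $G_\xi=\bigcup G_{w_n}$, or $G_\xi$ is a strictly ascending HNN extension with base~$G_{w_0}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Y$ be one of the forests $Y_\alpha$ of Lemma~\ref{lem:pieces}, and let $\rho\colon VY\to U$ be a retraction. Let $e_1,e_2,\ldots$ represent the orbits in $EY$, with repetitions if necessary, and let $x_n,y_n$ be the vertices of $e_n$ in $Y$.

We construct $G$-forests $Y^n$, each retracting to a $G$-set $U^n\supseteq U$ with $U^n-U$ $G$-finite. Every component of $Y^n$ will meet $U$, and $Y^n$ will join the same pairs of elements of $U$ as $Y$ does. Put $Y^0=Y$ and $U^0=U$.

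Given $Y^{n-1}$ and $U^{n-1}$, add finitely many vertex orbits to $U^{n-1}$ to obtain a set $X$ such that
\begin{enumerate}[(1)]
\item $Y^{n-1}[X]$ contains those of $x_n$, $y_n$, $e_n$ that still belong to $Y^{n-1}$;
\item $\rho x_n$ is joined to $\rho y_n$ in $Y^{n-1}[X]$;
\item each element of $U^{n-1}$ is joined to an element of $U$ in $Y^{n-1}[X]$.
\end{enumerate}
Eliminate the added orbits one after another, each time replacing $X$ with $X'$. Use a clean elimination when there is one, and otherwise use the elimination in the last part of Lemma~\ref{lem:elim}. Let $Y^n$ be the final forest and $U^n$ the final set $X$. By (E2), these have the required properties.

By (E3), the forests $Y^n[U^n]$ form an ascending chain. Let $Y'$ be their union. By~(3), every component of $Y'$ meets $U$. On $U$, the relation of being joined in $Y$ is the equivalence relation generated by the translates of the pairs $(\rho x_n,\rho y_n)$. So, by~(2), $Y'$ and $Y$ join the same pairs of elements of $U$. By~(1), each vertex of $Y$ outside $U$ is removed at some stage, and each edge of $Y$ is either removed or belongs to $Y'$. Thus (E1) gives $EY-EY'\simeq VY-U$.

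Do this for each $\alpha$. By Lemma~\ref{lem:pieces}, the union of the resulting forests is a $G$-tree $T'$, and its edge set is as stated. Put $\Xi=VT'-U$. Each $\xi\in\Xi$ arises from a ray as in Lemma~\ref{lem:ray}, with $G_\xi=P$; write $N_\xi$ for the group $N$ there. The vertices of the ray belong to $W$. Their stabilizers are conjugate into one another by homogeneity, and they are not virtually cyclic by Lemma~\ref{lem:vc}. A subsequence of the ray therefore satisfies (i)--(iii).

It remains to identify $\Xi$ with a $G$-set of ends of the original tree $T$. Consider the forest that we had just before $\xi$ was created. By Lemma~\ref{lem:pieces}, its union with the other $Y_\alpha$ is a $G$-tree containing $U$. By Lemma~\ref{lem:nofix}, $N_\xi$ fixes no element of $U$, and hence no vertex of $T$. As $N_\xi$ is an ascending union of vertex stabilizers of $T$, it fixes a unique end of $T$. This end is fixed by $G_\xi$, which normalizes $N_\xi$. We thus have a $G$-map from $\Xi$ to the set of ends of $T$.

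Suppose that distinct $\xi,\xi'\in\Xi$, with rays $(w_n)$ and $(w'_n)$, give the same end. Let $e$ be an edge of $T'$ which separates $\xi$ from $\xi'$. For each $n$, both $G_{w_n}$ and $G_{w'_n}$ fix rays of $T$ going to that end. So they fix a common vertex of $T$, and hence a common vertex $u\in U$. In $T'$, the edge $e$ separates $u$ from $\xi$ or from $\xi'$, so one of these two groups fixes $e$. As this holds for all $n$, one of $N_\xi$, $N_{\xi'}$ fixes $e\in ET$, which is a contradiction. Thus the map is injective.
\end{proof}

\begin{corollary}\label{cor:vc}
Let $U$ be a $G$-retract of the vertex set of a $G$-tree $T$. Suppose that the stabilizer of each vertex outside $U$ is virtually cyclic or conjugate incomparable. Then some $G$-tree $T'$ has $VT'=U$, $ET'\subseteq ET$ and $ET-ET'\simeq VT-U$.

In particular, the class of vertex sets of $G$-trees with virtually cyclic edge stabilizers is closed under taking $G$-retracts.
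\end{corollary}

\begin{proof}
If $\Xi\ne\emptyset$, then (i) and (ii) give a group $G_{w_0}$ which is neither conjugate incomparable nor virtually cyclic. For the last assertion, notice that each $w\in VT-U$ has the same stabilizer as the first edge of a fixed path from $w$ to $U$.
\end{proof}

\begin{remark}\label{rem:first}
Suppose that $U$ is not the vertex set of a $G$-tree. Then, in the proof of Theorem~\ref{thm:main}, some $Y_\alpha$ undergoes an elimination which is not clean. Stop just before the first of these, and form the union with the other forests. We obtain a $G$-tree which retracts to $U$ and has a proper homogeneous $G$-subforest. \hfill\qed
\end{remark}

\section{Finitely generated groups}\label{sec:fg}

\begin{theorem}\label{thm:virtual}
Let $U$ be a $G$-retract of the vertex set of a $G$-tree $T$. Suppose that $G$ is finitely generated, or that $VT-U$ is $G$-finite. Then there is a homomorphism $\chi\colon G\to\Z$, vanishing on all vertex stabilizers, such that $U$ is the vertex set of a $\chi^{-1}(k\Z)$-tree for every sufficiently large integer $k$.

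In particular, if $G\backslash T$ is a tree, then $U$ is the vertex set of a $G$-tree.
\end{theorem}

\begin{proof}
If $G$ is finitely generated, then $T$ has a $G$-finite $G$-subtree $T_0$. Replace $T$ with the tree obtained from $T_0$ by attaching each $u\in U-VT_0$, by one edge, to its nearest vertex in $T_0$. Thus we may assume that $W=VT-U$ is $G$-finite. After compressing finitely many orbits, we may also assume that each edge which is full at a vertex of $W$ is a loop.

Choose a retraction $\rho\colon VT\to U$, and let $\ell\ge1$ bound the lengths of the geodesics $[w,\rho w]$, $w\in W$. The first edge $f_w$ of $[w,\rho w]$ is an ascending loop at $w$; let $\sigma w$ be its other vertex. Put $\sigma u=u$ for $u\in U$. Since $T$ is a tree, there is a map $\eta\colon VT\to\Z$ such that $\eta(\sigma w)=\eta(w)+1$ for $w\in W$, and $\eta$ is constant on every edge other than the $f_w$. There is then a homomorphism $\chi$ with $\eta(gv)=\chi(g)+\eta(v)$ for all $g$ and~$v$. It vanishes on the stabilizers of elements of $U$, and hence on all the original vertex stabilizers.

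For each vertex $v$, slide from $v$ to $\sigma^\ell v$ all the half-edges at $v$ of edges other than the $f_w$. Then $\sigma^\ell$ extends to a $G$-map from the old tree to the new tree. For $w\in W$, let $p_w$ be the path $w,\sigma w,\ldots,\sigma^\ell w$, followed by the image of the old geodesic $[w,\rho w]$. It is fixed by $G_w$ and ends at $\rho w$. The last edge of $[w,\rho w]$ is not one of the chosen loops, so $|\eta(v)-\eta(w)|<\ell$ for each vertex $v$ of that geodesic. Hence each edge $f_v$ that occurs in $p_w$ after the first edge satisfies
\begin{equation}\label{eq:height}
0<\eta(v)-\eta(w)<2\ell.
\end{equation}

Let $k\ge2\ell$, let $H=\chi^{-1}(k\Z)$, and let $W_0$ be the $H$-set $W\cap\eta^{-1}(k\Z)$. By~\eqref{eq:height}, if $w\in W_0$, then no $f_v$ with $v\in W_0$ occurs in $p_w$ after the first edge. So, simultaneously for all $w\in W_0$, we can slide the far half-edge of $f_w$ along $p_w$ to~$\rho w$. In the resulting $H$-tree, following the edges $f_w$ from any vertex leads to $U$ in at most $k$ steps. Each component of the forest $VT\vee\{f_w\mid w\in W\}$ therefore contains exactly one element of $U$. Collapsing these components gives an $H$-tree with vertex set $U$.

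If $G\backslash T$ is a tree, then the vertex stabilizers generate $G$, and so $\chi=0$.
\end{proof}

\section{Groups with the retraction property}\label{sec:groups}

\begin{definition}
We say that $G$ has the \emph{retraction property} if every $G$-retract of the vertex set of a $G$-tree is the vertex set of a $G$-tree. We shall compare this with the following two conditions.
\begin{enumerate}[(R1)]
\item Each subgroup that lies between two conjugates of a base of $G$ is a base of $G$.
\item If $G$ is the fundamental group of a tree of groups, and one vertex group $K$ contains a conjugate of every vertex group, then $K=G$. \hfill\qed
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:between}
Let $A$ be a base of $G$, and let $A\le C\le gAg^{-1}$. Then $G/C$ is a $G$-retract of the vertex set of a $G$-tree whose stabilizers are conjugates of $A$ and $C$. It is the vertex set of a $G$-tree if and only if $C$ is a base of $G$.
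\end{lemma}

\begin{proof}
To the tree on $G/A$, attach each $hC$ by one edge to $hgA$. The resulting tree retracts to $G/C$.

If $C$ is a base, then $G/C$ is the vertex set of a $G$-tree. Conversely, let $T'$ be a $G$-tree with vertex set $G/C$. The groups $A$ and $C$ have the same normal closure $N$, and $\pi_1(G\backslash T')\simeq G/N\simeq\Z$. So $T'$ has one orbit of edges. If $t$ is a stable letter for $A$, then $C$ fixes the distinct vertices $gt^nC$, $n\ge0$. Hence some edge is full at the vertex $C$. This edge is an ascending loop, so $C$ is a base of $G$.
\end{proof}

\begin{lemma}\label{lem:R}
Suppose that $G$ satisfies {\normalfont(R1)} and {\normalfont(R2)}, and that a $G$-tree $T$ has a proper homogeneous $G$-subforest $Z$. Then some vertex stabilizer of $T$ is a base of $G$ and contains a conjugate of every vertex stabilizer.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:ray} to a vertex $w$ of $Z$.

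Suppose first that (a) holds there. By sliding, we may assume that the edges outside $Z$ meet $Z$ only in $Gw$. Then $G\backslash T$ is the union of $G\backslash Z$ and a connected subgraph $\Lambda$ that meets $G\backslash Z$ only in the vertex $Gw$.

The free group $\pi_1(G\backslash T)$ is a quotient of $G$. If its rank were at least two, then $G$ would map onto the two-generator group of Example~\ref{ex:Z2}, and the preimages of the subgroups $A$ and $C$ of that example would violate (R1). Hence we can enlarge $\Lambda$, by finitely many edges and vertices, to a connected subgraph containing every cycle of $G\backslash T$. Collapse the preimage of this subgraph. We obtain a $G$-tree whose quotient is a tree. Let $K$ be the stabilizer of the image of $w$. As $Z$ is homogeneous, $K$ contains a conjugate of every vertex stabilizer. A tail of the ray $(w_n)$ is unaffected by the collapse, so $K\ne G$ by Lemma~\ref{lem:nofix}. This contradicts (R2).

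Thus (b) holds. Sliding the edge $[w_i,w_{i+1}]$ along the ray to $w_{i+k}$ gives a strict ascending loop $f$ from $w_i$ to $tw_i$. Let $A=G_{w_i}$, and let $K$ be the stabilizer of the component of $T-Gf$ containing $w_i$. Then $K$ contains a conjugate of every vertex stabilizer. Also, $G$ is an HNN extension of $K$ with edge group $A$ and stable letter $t$, so $G=K*_AP$, where $P=\gen{A,t}$. It suffices to show that $K=A$.

Suppose that $K\ne A$. Define $\chi\colon G\to\Z$ by $\chi(K)=0$ and $\chi(t)=1$. Put
$$B=\gen{t^jKt^{-j}\mid j\le0},\qquad C=\gen{B,\,t^2Kt^{-2}}.$$
Then $B$ is a base of $G$, and $B\le C\le t^2Bt^{-2}$. By (R1), $C$ is a base, with stable letter $s$, say. Here $\chi(s)=\pm1$ and $s^{-1}Cs\le C$. Taking $g=s^{-1}t^2$ or $g=s^{-1}$, we find $g$ with $\chi(g)=1$ and $gKg^{-1}\le C$.

In the Bass--Serre tree of $K*_AP$, let $S$ be the star with centre $P$ and extremities $t^jK$, where $j\le0$ or $j=2$. As $C$ is generated by elements that fix vertices of $S$, the union $CS$ is a subtree. The group $gKg^{-1}$ preserves this subtree and fixes $gK$, so it fixes a vertex of $CS$. Since $K\ne A$, its only fixed vertex is $gK$. Thus $gK=ct^jK$ for some $c\in C$ and $j\ne1$. This contradicts $\chi(g)=1$.
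\end{proof}

\begin{theorem}\label{thm:groups}
A group has the retraction property if and only if it satisfies {\normalfont(R1)} and {\normalfont(R2)}. A finitely generated group has the retraction property if and only if it satisfies {\normalfont(R1)}.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:between}, the retraction property implies (R1). Let $K$ be as in (R2). Then $G/K$ is a retract of the vertex set of the Bass--Serre tree. If $G$ has the retraction property, then $G/K$ is the vertex set of a $G$-tree $T'$. By Theorem~\ref{thm:virtual}, the same holds if $G$ is finitely generated. The normal closure of $K$ is $G$, so the one-vertex graph $G\backslash T'$ is simply connected. Hence $T'$ has no edges, and $K=G$.

Conversely, assume (R1) and (R2), and suppose that some retract $U$ is not the vertex set of a $G$-tree. By Remark~\ref{rem:first} and Lemma~\ref{lem:R}, there is a base $A$ of $G$ which fixes some $u\in U$ and contains a conjugate of the stabilizer of each element of~$U$. By (R1), $G_u$ is a base, so $Gu$ is the vertex set of a $G$-tree. There is a $G$-map $U\to Gu$. Attaching each element of $U-Gu$ by one edge to its image gives a $G$-tree with vertex set $U$, which is a contradiction.
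\end{proof}

For example, suppose that $G$ and its commutator subgroup are finitely generated. Then the normal closure of any base is finitely generated, and so equals the base. Hence $G$ has the retraction property.

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:Z2}
Let $N=\Z[\frac12]^2$ and $G=N\rtimes\gen{t}$, where $t$ acts by $(a,b)\mapsto(b/2,a/2)$. Then $G$ is generated by $(1,0)$ and $t$, and $A=\Z^2$ is a base. The subgroup $C=\frac14\Z\oplus\Z$ lies between $A$ and $t^2At^{-2}$. It is contained in neither
$$tCt^{-1}=\tfrac12\Z\oplus\tfrac18\Z\qquad\text{nor}\qquad t^{-1}Ct=2\Z\oplus\tfrac12\Z.$$
A stable letter for $C$ would lie in $Nt^{\pm1}$, so $C$ is not a base. By Lemma~\ref{lem:between}, $G/C$ is a retract of the vertex set of a $G$-tree with all stabilizers isomorphic to $\Z^2$, but it is not the vertex set of any $G$-tree.

A polycyclic-by-finite group which is not virtually cyclic contains $\Z^2$. So the virtually cyclic groups form the largest subgroup-closed class of polycyclic-by-finite groups for which the last assertion of Corollary~\ref{cor:vc} holds. \hfill\qed
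\end{example}

\begin{example}
Let $G$ be the group of permutations of $\mathbb Q$ with bounded support. For $n\ge1$, let $G_n$ be the subgroup of those supported in $[-n,n]$. The $G_n$ are conjugate, and $G$ is the fundamental group of the ray of groups $G_1<G_2<\cdots$. Thus (R2) fails. As in the proof of Theorem~\ref{thm:groups}, the retract $G/G_1$ is not the vertex set of a $G$-tree. Hence the finiteness hypothesis in Theorem~\ref{thm:virtual} cannot be omitted. \hfill\qed
\end{example}

\begin{example}
Let $S$ be any additive submonoid of $\{0,1,2,\ldots\}$ with finite complement. Let $N=\Z[x^{\pm1}]$ and $G=N\rtimes\gen{x}$, and let $C\le N$ be spanned by the $x^i$ with $i\in S$. Then $C$ lies between two conjugates of the base $\Z[x]$, so $G/C$ is a retract of the vertex set of a $G$-tree. For $k\ge1$, put $H_k=N\rtimes\gen{x^k}$. We claim that \emph{$G/C$ is the vertex set of an $H_k$-tree if and only if $k\in S$}.

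If $k\in S$, then $C$ is a base of $H_k$. Every $G$-conjugate of $C$ lies in an $H_k$-conjugate of $C$, so we can attach the remaining elements of $G/C$ to the tree on $H_k/C$ by single edges.

Conversely, suppose that such a tree exists. The group $N$ fixes no vertex and is an ascending union of groups that do. So it fixes a unique end, and $H_k$ fixes this end. The element $x^k$ fixes no vertex, and its axis goes to this end. The stabilizer of a vertex $v$ on the axis therefore fixes $x^kv$ or $x^{-k}v$. Hence $S\subseteq S+k$ or $S\subseteq S-k$. As $0\in S$, only the latter is possible, and $k\in S$.

Thus the set of degrees $k$ that work in Theorem~\ref{thm:virtual} can be the set of nonzero elements of any numerical semigroup. \hfill\qed
\end{example}

\begin{example}
Let $G$ be the free group on $a,s,t$, let $M$ be the free monoid on $s,t$, and let $b\in M-\{1\}$. Put
$$A=\gen{mam^{-1}\mid m\in M},\qquad C=\gen{mam^{-1}\mid m\in\{1\}\cup bM}.$$
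Then $G$ is an HNN extension of $A$ with two stable letters $s$ and $t$. Its Bass--Serre tree has vertex set $G/A$, and has ascending loops from $A$ to $s^{-1}A$ and to $t^{-1}A$. Since $bAb^{-1}\le C\le A$, we can attach $G/C$ to this tree by single edges, and the resulting $G$-tree retracts to $G/C$.

A word in $M$ is \emph{balanced} if the numbers of occurrences of $s$ in any two of its factors of equal length differ by at most one. We claim that \emph{$G/C$ is the vertex set of a $G$-tree if and only if $b$ is balanced}.

We use two known facts. The \emph{standard pairs} are those obtained from $(s,t)$ by iterating $(p,q)\mapsto(p,pq)$ and $(p,q)\mapsto(qp,q)$. The first fact is that each balanced word is a factor of a member of a standard pair~\cite[Chapter~2]{Lothaire}. The second is that each element of $M$ which belongs to a basis of the free group $\gen{s,t}$ is conjugate to a Christoffel word, and hence is balanced; see~\cite{KR07} and~\cite[Part~I]{BLRS}.

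Suppose that $b$ is balanced, and let $h=xby$ be a member of a standard pair, with $x,y\in M$. Given ascending loops from $A$ to $p^{-1}A$ and to $q^{-1}A$, sliding the second along the first replaces $q$ with $pq$, and symmetrically. Hence some $G$-tree on $G/A$ has an ascending loop $f$ from $A$ to $h^{-1}A$. Since $hAh^{-1}\le xCx^{-1}\le A$, some conjugate $C'$ of $C$ lies between $A$ and $h^{-1}Ah$. Equivariantly attach a vertex with stabilizer $C'$ by one edge to $h^{-1}A$, slide the far half-edge of $f$ to it, and compress~$f$. The resulting tree has vertex set $G/C'\simeq G/C$.

Conversely, let $T'$ be a $G$-tree with vertex set $G/C$. The group $C$ fixes the vertex $b^{-1}C\ne C$, so it fixes an edge from $C$ to some $h^{-1}C$. Then $hah^{-1}\in C$. Let $N$ be the normal closure of $a$, which is also that of $C$. The graph $G\backslash T'$ has one vertex and has fundamental group $G/N=\gen{s,t}$. The image $\bar h$ of $h$ is represented by a single edge, so it belongs to a basis. The abelianization of $N$ is the group ring $\Z\gen{s,t}$. There, $hah^{-1}$ maps to $\bar h$, and $C$ maps onto the span of $\{1\}\cup bM$. Hence $\bar h\in bM$. Thus $\bar h$ is balanced, and so is its factor $b$. \hfill\qed
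\end{example}

\begin{thebibliography}{9}

\bibitem{BLRS}
J.~Berstel, A.~Lauve, C.~Reutenauer and F.~V.~Saliola,
\emph{Combinatorics on words: Christoffel words and repetitions in words},
CRM Monogr.\ Ser.\ \textbf{27}, Amer.\ Math.\ Soc., Providence, 2009.

\bibitem{CF09}
Matt Clay and Max Forester,
\emph{Whitehead moves for $G$-trees},
Bull.\ London Math.\ Soc.\ \textbf{41}(2009), 205--212.

\bibitem{DD89}
Warren Dicks and M.~J.~Dunwoody,
\emph{Groups acting on graphs},
Cambridge Stud.\ Adv.\ Math.\ \textbf{17}, CUP, Cambridge, 1989.

\bibitem{DD07}
Warren Dicks and M.~J.~Dunwoody,
\emph{Retracts of vertex sets of trees and the almost stability theorem},
J.\ Group Theory \textbf{10}(2007), 703--721. arXiv:math/0510151.

\bibitem{F02}
Max Forester,
\emph{Deformation and rigidity of simplicial group actions on trees},
Geom.\ Topol.\ \textbf{6}(2002), 219--267.

\bibitem{F06}
Max Forester,
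\emph{Splittings of generalized Baumslag--Solitar groups},
Geom.\ Dedicata \textbf{121}(2006), 43--59. arXiv:math/0502060.

\bibitem{GL07}
Vincent Guirardel and Gilbert Levitt,
\emph{Deformation spaces of trees},
Groups Geom.\ Dyn.\ \textbf{1}(2007), 135--181.

\bibitem{KR07}
Christian Kassel and Christophe Reutenauer,
\emph{Sturmian morphisms, the braid group $B_4$, Christoffel words and bases of $F_2$},
Ann.\ Mat.\ Pura Appl.\ \textbf{186}(2007), 317--339.

\bibitem{Lothaire}
M.~Lothaire,
\emph{Algebraic combinatorics on words},
Encyclopedia Math.\ Appl.\ \textbf{90}, CUP, Cambridge, 2002.

\end{thebibliography}

\end{document}
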